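\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\ii{\mathrm i}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Oscillations in a diffusive SIS model]{Averaging, Conley index
continuation\\ and sustained oscillations\\ in a diffusive SIS epidemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the SIS reaction-diffusion model of Allen, Bolker, Lou and Nevai.
Its unique endemic equilibrium has been conjectured to attract all positive
solutions whenever the basic reproduction number exceeds one. We disprove the
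conjecture in every space dimension $n\geq2$. In suitable domains the density of
susceptibles oscillates rapidly, and the profile of the oscillation obeys an
averaged parabolic equation on the circle. By continuation from this equation,
we show that any isolated invariant set of any smooth vector field, multiplied
by a circle, has a counterpart in the model with the same Conley index. As an
application, we obtain periodic solutions, any number of coexisting attractors
without equilibria, and positive topological entropy.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the long-time behaviour of the parabolic system
\begin{equation}\label{sis}
\begin{cases}
S_t=d_S\Delta S-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I,& x\in\Omega,\\[2mm]
I_t=d_I\Delta I+\beta(x)\dfrac{SI}{S+I}-\gamma(x)I,& x\in\Omega,
\end{cases}
\end{equation}
with Neumann boundary conditions in a smooth bounded domain $\Omega\subset\R^n$.
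The unknowns are the densities of susceptible and of infected individuals, and
the positive functions $\beta$ and $\gamma$ are the rates of transmission and of
recovery. The system generates a global semiflow, which conserves the total
population (see Section 2).

The model was introduced by Allen, Bolker, Lou and Nevai in \cite{abln}, and it
has become a basic model of spatial epidemiology. They identified the {\it basic
reproduction number}
\begin{equation}\label{r0}
\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}
\frac{\int_\Omega\beta\varphi^2}
{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)}
\end{equation}
and proved that the disease dies out if $\mathcal R_0<1$, whereas for
$\mathcal R_0>1$ there is exactly one positive steady state with given total
population, the {\it endemic equilibrium}. They conjectured that in the second
case this equilibrium is globally attracting. Peng and Liu \cite{pengliu}
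confirmed the conjecture when $d_S=d_I$, and also when $\beta/\gamma$ is
constant. For general coefficients, Peng and Zhao \cite{pengzhao} proved that the
disease is uniformly persistent. If the incidence $SI/(S+I)$ is replaced by $SI$,
several endemic equilibria may coexist \cite{cassal}, but uniqueness rules out
this obstruction for (\ref{sis}). We know of no earlier proof of the general
conjecture, and of no counterexample.

Our purpose is to show that the conjecture is false, and that the uniqueness of
the equilibrium says very little about the dynamics. For every $n\geq2$ we
construct a smooth domain and smooth positive coefficients, with
$\mathcal R_0>1$, for which (\ref{sis}) has as many attractors without equilibria
as we wish, each containing a periodic solution, and also an invariant set of
positive entropy (Theorem \ref{final}). These are consequences of a realization
theorem for arbitrary isolated invariant sets (Theorem \ref{realization}).

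Our tool is the homotopy index of Conley \cite{conley}, as extended to semiflows
by Rybakowski \cite{ryba}. A closed set $\mathcal N$ {\it isolates} $\mathcal K$
if $\mathcal K$ is the union of the full orbits contained in $\mathcal N$ and lies
in the interior of $\mathcal N$. Under a compactness condition, called {\it
admissibility}, one attaches to $\mathcal K$ a pointed homotopy type
$h(\pi,\mathcal K)$. It is trivial if $\mathcal K$ is empty, and it does not change
under deformations of the semiflow $\pi$ which preserve isolation.

The index was combined with the method of averaging by Ward \cite{ward} for
ordinary differential equations, and by Prizzi \cite{prizzi} for parabolic
equations with rapidly oscillating coefficients. We borrow the scheme of
\cite{prizzi}. One joins the given semiflow to the product of an averaged flow
with a fast translation on a compact set. A compactness estimate, uniform in the
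frequency, shows that bounded solutions of all the intermediate systems converge
to solutions of the averaged equation. Hence isolation is preserved, and the
index is given by a product formula.

Two obstacles stand in the way. The first is that (\ref{sis}) is autonomous, so
the fast oscillation must be produced by the system itself. We take $d_S$ large,
so that $S$ is nearly independent of $x$, and we let infected individuals diffuse
through a long row of rooms of rapidly increasing volume, with transmission in
the first room and recovery in the last. The infection then has an almost
deterministic duration, say $1$, and every $1$-periodic function $S=\sigma(t)$
gives an approximate solution. On a long time scale $s$, the profile evolves
according to
\begin{equation}\label{aver0}
\sigma_s=\tfrac12\sigma_{\theta\theta}-\partial_\theta\mathcal R[\sigma],
\qquad\theta\in\T:=\R/\Z,
\end{equation}
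where $\mathcal R[\sigma]$ is the number of infected individuals in the rest of
the domain. The second obstacle is the sign structure of the model: more
susceptibles always produce more infected, so $\mathcal R$ is order preserving.
However, (\ref{aver0}) sees $\mathcal R[\sigma]$ only up to an additive constant,
and we prove that, up to constants, $\mathcal R$ can approximate any translation
equivariant map of finitely many Fourier modes.

Several ingredients have a history. Chains of compartments are a classical
substitute for delays \cite{macdonald}, and Hethcote, Stech and van den Driessche
\cite{hsv} used a chain of immune classes to obtain oscillations in SIRS models.
For parabolic amplitude equations describing long delays, see \cite{giapol}. The
limit $d_S\to\infty$ is a shadow limit \cite{halsak}. The reduction to ordinary
differential equations in domains with narrow passages goes back to
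\cite{halveg,morjim}, and we squeeze domains as in \cite{prizryb}. The density
argument of Section 3 is of the kind used by Cybenko \cite{cybenko}. For the
realization of vector fields in parabolic equations see \cite{polacik}, and for
the detection of symbolic dynamics by the index see \cite{mismro}.

In Section 2 we reduce (\ref{sis}) to finitely many patches, and in Section 3 we
study the operators $\mathcal R$. The uniform compactness estimate is proved in
Section 4, and the continuation is carried out in Section 5. The last section
contains the counterexample.

\section{The semiflow and its properties}

The dimension $n\geq2$ is fixed throughout. By {\it data} for (\ref{sis}) we mean
a quintuple $(\Omega,\beta,\gamma,d_S,d_I)$ such that
\begin{itemize}
\item[\bf(H)] {\it $\Omega\subset\R^n$ is a bounded domain of class $C^\infty$,
the functions $\beta$ and $\gamma$ are smooth and positive on $\overline\Omega$,
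and $d_S,d_I>0$.}
\end{itemize}
Set $g(S,I):=S^+I^+/(S^++I^+)$, with $g=0$ where the denominator vanishes. This
function is Lipschitz continuous on $\R^2$, with partial derivatives in $[0,1]$.
We write $F:=\beta g(S,I)-\gamma I$ for the reaction term. With this extension,
(\ref{sis}) defines a global semiflow $\pi$ on $L^2(\Omega)^2$ (see \cite{henry}).
The affine spaces
$$
H_\alpha:=\Big\{(S,I)\in L^2(\Omega)^2\ \Big|\ \int_\Omega(S+I)=\alpha\Big\},
\qquad\alpha>0,
$$
are invariant. Since $g$ is homogeneous, the restrictions of $\pi$ to them are all
conjugate, and we may choose $\alpha$ at our convenience. A solution is called
{\it ancient} if it is defined on $]-\infty,0]$, and {\it full} if it is defined
on $\R$.

\begin{lem}\label{positive}
Let $(S,I)$ be an ancient solution, bounded in $H_\alpha$. Assume that at each
time $S>0$ on a set of measure at least $|\Omega|/2$, and that
$\inf_t\int_\Omega I>0$. Then $(S,I)$ is a positive classical solution, and
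$\mathcal R_0>1$.
\end{lem}
\begin{proof}
The solution is classical by parabolic regularity. The negative part of $I$
satisfies $\frac{d}{dt}\|I^-\|^2\leq-2(\min\gamma)\|I^-\|^2$. Being bounded in the
past, it vanishes. Next,
$\frac{d}{dt}\|S^-\|^2\leq-2d_S\|\nabla S^-\|^2\leq-c\|S^-\|^2$ with $c>0$, by the
Poincar\'e inequality for functions which vanish on half of $\Omega$. So $S^-=0$,
and the strong maximum principle gives $S,I>0$.

If $\mathcal R_0\leq1$, the principal eigenvalue of $-d_I\Delta+\gamma-\beta$ is
nonnegative. With a positive eigenfunction $\varphi$ we obtain
$$
\frac{d}{dt}\int_\Omega I\varphi\leq-\int_\Omega\frac{\beta\varphi I^2}{S+I}
\leq-\frac{\min(\beta\varphi)}{\alpha}\Big(\int_\Omega I\Big)^2,
$$
which contradicts boundedness as $t\to-\infty$.
\end{proof}

We shall approximate (\ref{sis}) by the following finite-dimensional systems.

\begin{defn}
A {\rm patch system} with $D$ patches consists of volumes $v_j>0$ and rates
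$\beta_j,\gamma_j\geq0$, $1\leq j\leq D$, and of conductances $\kappa_j\geq0$,
$1\leq j<D$. Its vector field is given, for $S>0$ and $y\in\,]0,\infty[^D$, by
\begin{multline}\label{patch}
f_j(S,y):=\kappa_{j-1}\Big(\frac{y_{j-1}}{v_{j-1}}-\frac{y_j}{v_j}\Big)
+\kappa_j\Big(\frac{y_{j+1}}{v_{j+1}}-\frac{y_j}{v_j}\Big)\\
+\beta_j\,g(v_jS,y_j)-\gamma_jy_j,
\end{multline}
where the terms containing $\kappa_0$ and $\kappa_D$ are omitted. We write
$V:=\sum_jv_j$ and $m(y):=\sum_jy_j$.
\end{defn}

Here $y_j$ is the number of infected individuals in the $j$-th patch. In the next
lemma $\R^D$ carries the scalar product $\langle a,b\rangle=\sum v_ja_jb_j$, and
$L$ is the symmetric operator such that
$\langle La,a\rangle=\sum\kappa_j(a_{j+1}-a_j)^2$.

\begin{lem}\label{domain}
Assume that all $\kappa_j$ are positive, and let $\eta>0$. There exist a smooth
bounded domain $\Omega$, a partition of $\Omega$ into sets $\Omega_j$ with
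$|\,|\Omega_j|-v_j|\leq\eta$, a number $d_I>0$, and a linear isometry $J$ of $\R^D$
onto the span of the first $D$ Neumann eigenfunctions, such that
$$
\|J-\iota\|\leq\eta,\qquad\|J^{-1}(-d_I\Delta)J-L\|\leq\eta,
$$
and the $(D+1)$-th eigenvalue of $-d_I\Delta$ is at least $1/\eta$. Here
$\iota a\in L^2(\Omega)$ is the function equal to $a_j$ on $\Omega_j$.
\end{lem}
\begin{proof}
Take a ball $\{(t,x')\in\R\times\R^{n-1}\mid|x'|<\rho(t)\}$ of volume $V$. Cut it
by hyperplanes $t=t_j$ into consecutive slices of volumes $v_1,\dots,v_D$, and fix
a level $t=s_j$ interior to the $j$-th slice. For small $\delta>0$, call the
intervals $T_j=[t_j-\delta,t_j+\delta]$ the necks. Decrease $\rho$ inside the
necks, keeping it smooth and positive, until the measure $\omega(t)$ of the cross
section satisfies $\int_{T_j}\omega^{-1}=1/(\delta\kappa_j)$. This gives a smooth
domain, partitioned into slices of volumes $v_j+O(\delta)$. On it we consider the
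forms
$$
\mathcal E_\eps(u):=\delta^{-1}\int\big(|u_t|^2+\eps^{-2}|\nabla_{x'}u|^2\big),
$$
and their common restriction $\mathcal E_0$ to the functions of $t$ alone.

For such a function, set $\Pi u:=(u(s_j))_j$. We have
$$
|u(t)-u(s_j)|^2\leq\Big|\int_{s_j}^t\omega\,|u'|^2\Big|\,
\Big|\int_{s_j}^t\omega^{-1}\Big|.
$$
In the $j$-th slice, the quantity $\omega(t)|\int_{s_j}^t\omega^{-1}|$ is
$O(1/\delta)$ on the necks and $O(1)$ elsewhere; near the poles this follows from
the monotonicity of $\omega$. Therefore
\begin{equation}\label{forms}
\|u-\iota\Pi u\|^2\leq C\delta\,\mathcal E_0(u),\qquad
\langle L\Pi u,\Pi u\rangle\leq(1+C\delta)\,\mathcal E_0(u).
\end{equation}
Conversely, given $a\in\R^D$, let $u$ be the continuous function which equals
$\iota a$ outside the necks and has $\omega u'$ constant on each neck. Then
$\mathcal E_0(u)=\langle La,a\rangle$ and
$\|u\|^2=(1+O(\delta))\langle a,a\rangle$.

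Let $\mu_j$ and $\mu_j^*$ be the eigenvalues of $\mathcal E_0$ and of $L$, in
increasing order. The min-max principle gives $\mu_j\leq(1+O(\delta))\mu_j^*$ for
$j\leq D$ and, since $\ker\Pi$ has codimension $D$, $\mu_{D+1}\geq1/(C\delta)$.
Let $\varphi_1,\dots,\varphi_D$ be any corresponding orthonormal eigenfunctions.
By (\ref{forms}), along a sequence $\delta\to0$ the vectors $\Pi\varphi_j$
converge to an orthonormal basis $(b_j)$, with
$\|\varphi_j-\iota b_j\|\to0$ and
$$
\langle Lb_j,b_j\rangle\leq\liminf\mu_j\leq\limsup\mu_j\leq\mu_j^*.
$$
By induction on $j$, this forces $Lb_j=\mu_j^*b_j$ and $\mu_j\to\mu_j^*$. So the
required estimates hold for $\mathcal E_0$, with $Jb_j:=\varphi_j$.

For fixed $\delta$, as $\eps\to0$, the eigenvalues of $\mathcal E_\eps$ converge to
the $\mu_j$, and along a subsequence the eigenfunctions converge in $L^2$ (cf.\
\cite{prizryb}). Indeed, the $j$-th eigenvalue is at most $\mu_j$, so the
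eigenfunctions are bounded in $H^1$, and their weak limits are orthonormal
eigenfunctions of $\mathcal E_0$. Thus the estimates hold for $\mathcal E_\eps$ as
well. Finally, the map $(t,x')\mapsto\eps^{(1-n)/n}(t,\eps x')$ preserves volume
and transforms $\mathcal E_\eps$ into a multiple $d_I\int_\Omega|\nabla u|^2$ of
the Dirichlet integral.
\end{proof}

\begin{prop}\label{reduction}
Let a patch system and numbers $\alpha,\eta>0$ be given, and let
$N\subset\,]0,\infty[^D$ be a compact set on which $m<\alpha$. There exist data
satisfying {\bf(H)}, a number $\varrho>0$, and affine coordinates
$(y,q)\in\R^D\times H'$ on $H_\alpha$, in which (\ref{sis}) takes the form
$$
\dot y=G_1(y,q),\qquad\dot q+\mathcal Aq=G_2(y,q).
$$
Here $\mathcal A$ is a positive self-adjoint operator with compact resolvent in the
Hilbert space $H'$, and $G_1$, $G_2$ are globally Lipschitz. Moreover, for $y\in N$
and $\|q\|\leq\varrho$,
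\begin{equation}\label{redest}
\Big|G_1(y,q)-f\Big(\frac{\alpha-m(y)}V,y\Big)\Big|\leq\eta,\qquad
\|G_2(y,q)\|\leq\frac\varrho2\min{\rm spec}\,\mathcal A,
\end{equation}
and every ancient solution in this set satisfies the hypotheses of Lemma
\ref{positive}.
\end{prop}
\begin{proof}
After a small change of $f$ we may assume that all $\kappa_j$, $\beta_j$ and
$\gamma_j$ are positive. Apply Lemma \ref{domain} with a small $\eta'$. Choose
smooth functions $\beta$ and $\gamma$ which are $\eta'$-close in $L^2$ to
$\iota(\beta_j)$ and $\iota(\gamma_j)$ and have the same upper and lower bounds.
Take $d_S$ so large that the first positive eigenvalue of $-d_S\Delta$ exceeds
$1/\eta'$. Write
$$
S=\bar S+q_1,\qquad I=Ja+q_2,\qquad y_j:=v_ja_j,\qquad q:=(q_1,q_2),
$$
where $\bar S$ is the mean of $S$ and $q_2$ is orthogonal to the range of $J$. This
range contains the constants, so
$$
\bar S=\frac1{|\Omega|}\Big(\alpha-\int_\Omega Ja\Big)=S_0+O(\eta'),\qquad
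S_0:=\frac{\alpha-m(y)}V.
$$
Projecting (\ref{sis}), we obtain a system of the stated form, with
$\mathcal A\geq1/\eta'$. For $y\in N$, the function $F$ differs in $L^2$ from
$\iota(\beta_jg(S_0,a_j)-\gamma_ja_j)$ by $O(\eta'+\|q\|)$, with constants
independent of $\eta'$. Consequently $G_1=f(S_0,y)+O(\eta'+\|q\|)$ and $G_2=O(1)$
for $\|q\|\leq1$. Moreover $\int I=m(y)+O(\eta')$, and the set $\{S\leq0\}$ has
measure at most $\|q\|^2/\bar S^2$. It remains to choose first $\varrho$ and then
$\eta'$ small enough.
\end{proof}

\section{The responses of patch systems}

In this section $S$ is regarded as a given function of time. We say that a $C^1$
system $\dot y=f(S,y)$ is {\it regular} if there is a compact box
$Y\subset\,]0,\infty[^D$ such that
\begin{itemize}
\item[\bf(R1)] {\it for $S\in[\frac12,\frac32]$, the field $f(S,\cdot)$ points
strictly inward on every face of $Y$;}
\item[\bf(R2)] {\it there are weights $w_j>0$ such that, on
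$[\frac12,\frac32]\times Y$,
$$
w_j\,\partial_{y_j}f_j+\sum_{l\ne j}w_l\,|\partial_{y_l}f_j|<0,
\qquad1\leq j\leq D.
$$}
\end{itemize}
Let
$$
\mathcal S:=\Big\{\sigma\in C(\T)\ \Big|\ \tfrac12\leq\sigma\leq\tfrac32,\
\int_\T\sigma=1\Big\}.
$$
For $\sigma\in\mathcal S$, the equation $\dot y=f(\sigma(t),y)$ leaves $Y$
positively invariant, and contracts it exponentially in the norm
$\max_j|y_j|/w_j$. Hence it has exactly one ancient solution in $Y$, and this
solution is $1$-periodic. We call $\mathcal R[\sigma]:=m(y(\cdot))\in C(\T)$ the
{\it response} of the system. By the contraction property, $\mathcal R$ is
continuous. For the same reason, a $C^1$-small change of $f$ on
$[\frac12,\frac32]\times Y$, which clearly preserves regularity, changes
$\mathcal R$ little, uniformly on $\mathcal S$.

Fix $r\in\N$. For $z\in\C^r$ and $\theta\in\T$, set
$R_\theta z:=(e^{2\pi\ii k\theta}z_k)_{k=1}^r$. We denote by
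$z(\sigma):=(\hat\sigma(1),\dots,\hat\sigma(r))$ the first Fourier coefficients of
$\sigma$.

\begin{prop}\label{density}
Let $H\colon\C^r\to\C^r$ be continuous and commute with all $R_\theta$, and define
\begin{equation}\label{target}
\mathcal H[\sigma](\theta):=2\,{\rm Re}\sum_{k=1}^r
H_k(z(\sigma))\,e^{2\pi\ii k\theta}.
\end{equation}
For every $\delta>0$ there is a regular patch system such that
$$
\osc\big(\mathcal R[\sigma]-\mathcal H[\sigma]\big)\leq\delta
\quad\text{for all $\sigma\in\mathcal S$.}
$$
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of all maps $\mathcal S\to C(\T)$ which can be
approximated in this sense. Placing two patch systems side by side, with zero
conductance between them, adds their responses. Multiplying all volumes and
conductances by $c>0$ multiplies the response by $c$. So $\mathcal C$ is a convex
cone, closed under uniform limits.

We shall use the probability densities
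$$
E_{j,a}(t):=\frac{a^jt^{j-1}}{(j-1)!}\,e^{-at},\qquad t>0,
$$
which satisfy $E_{j,a}*E_{l,a}=E_{j+l,a}$. For a positive $\chi\in C(\T)$ and
$a\in\N$, set $\chi_a:=a^{-1}\sum_{j=2}^{a+1}\chi(j/a)E_{j,a}$. By the law of large
numbers for the Poisson distribution, $\chi_a\to\chi\,1_{[0,1]}$ almost everywhere
as $a\to\infty$. The integrals converge too, so the convergence holds in $L^1$.
Thus $\chi_a*w$ converges to the convolution $\chi*w$ on $\T$, uniformly for $w$ in
bounded subsets of $C(\T)$.

{\it Step 1.} Let $\phi,\chi\in C(\T)$ be positive, let $a,a'\in\N$, $0\leq b<1$
and $\Lambda>0$. Put $\phi^j:=\phi((a+2-j)/a)$, $c_1:=a/a'$, and
$c_j:=\Lambda\chi(j/a')/a'$ for $j\geq2$. Consider the chain
\begin{equation}\label{chain}
\begin{aligned}
\dot x_j&=a(x_{j-1}-x_j)+\phi^jS,&&1\leq j\leq a,\quad x_0:=0,\\
\dot w&=a\big(x_a-w+b\,g(S,w)\big),\\
\dot x'_1&=aw-a'x'_1,\\
\dot x'_j&=a'(c_j/c_{j-1})\,x'_{j-1}-a'x'_j,&&2\leq j\leq a'+1.
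\end{aligned}
\end{equation}
Its Jacobian is lower triangular, with diagonal entries bounded above by a
negative constant, and each variable receives a positive input. Choosing the sides
of $Y$ and the weights one after the other, we see that the chain is regular.

We claim that it is a limit of patch systems. Call its variables $y_1,\dots,y_D$,
in the order in which they appear. Let $\theta_i$ be the coefficient of $y_i$ in
the equation for $y_{i+1}$, with $\theta_D:=0$. For large $\rho$, take
$v_i:=\rho^{i-a-1}$, $\kappa_i:=\theta_iv_i$ and
$$
(\beta_i,\gamma_i):=
\begin{cases}
(\phi^i/v_i,\,0),&i\leq a,\\
(ab,\,0),&i=a+1,\\
(\theta_i,\,a'),&i>a+1.
\end{cases}
$$
As $\rho\to\infty$, the exchange terms in (\ref{patch}) tend to
$\theta_{i-1}y_{i-1}-\theta_iy_i$. Moreover $g(v_iS,y_i)/v_i\to S$ for $i\leq a$,
and $g(v_iS,y_i)\to y_i$ for $i>a+1$. The convergence holds in
$C^1([\frac12,\frac32]\times Y)$, and the limit is (\ref{chain}). So the response
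of (\ref{chain}) belongs to $\mathcal C$.

{\it Step 2.} For the periodic solution with input $\sigma$ we have
$x'_j=c_jE_{j,a'}*w$, where $w=w^b[\sigma]$ solves
\begin{equation}\label{head}
w^b=\phi_a*\sigma+b\,E_{1,a}*g(\sigma,w^b).
\end{equation}
The response is $\Lambda\chi_{a'}*w^b$, plus bounded terms which do not depend on
$\Lambda$. Dividing by $\Lambda$, and letting first $\Lambda$ and then $a'$ tend to
infinity, we find that $\chi*w^b\in\mathcal C$. Adding a constant to $\chi$ changes
$\chi*w^b[\sigma]$ by a function of zero oscillation. Hence
$\chi*w^b\in\mathcal C$ for {\it every} real $\chi\in C(\T)$.

In particular $\chi*(w^b-w^0)/b\in\mathcal C$. By (\ref{head}),
$|w^b-w^0|\leq3b/2$, and as $b\to0$ this map converges uniformly to
$\chi*E_{1,a}*g(\sigma,\phi_a*\sigma)$. Letting $a\to\infty$, we conclude that
$\mathcal C$ contains all the maps
\begin{equation}\label{neuron}
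\sigma\mapsto\chi*g(\sigma,\phi*\sigma),\qquad\chi,\phi\in C(\T),\quad\phi>0.
\end{equation}

{\it Step 3.} Let $c>0$, and let $\ell$ be a real linear form on $\C^r$ which is
small compared with $c$. Since $\sigma$ has mean $1$, there is a positive
trigonometric polynomial $\phi$ such that
$\phi*\sigma(\theta)=c+\ell(R_\theta z(\sigma))$. We claim that the functions
$(S,z)\mapsto g(S,c+\ell(z))$ span a dense subspace of $C(Q)$, where
$Q:=[\frac12,\frac32]\times\{z\mid\max_k|z_k|\leq1\}$.

Let $\mu$ be a measure on $Q$ which annihilates them. We have
$g(S,w)=S-S^2/(S+w)$. Differentiate $j$ times with respect to $\ell$ at $\ell=0$,
and $i+1$ times with respect to $c$ at $c=1$. This gives
$$
\int_Q\frac{S^2}{(S+1)^{j+2}}\,(S+1)^{-i}\,\ell(z)^j\,d\mu=0
$$
for all $i,j\geq0$ and all $\ell$. The powers of $(S+1)^{-1}$ span a dense subspace
of $C[\frac12,\frac32]$, and the powers of linear forms span the polynomials in
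$({\rm Re}\,z,{\rm Im}\,z)$. Therefore $\mu=0$, and the claim follows.

Finally, $\mathcal H[\sigma](\theta)=h(R_\theta z(\sigma))$, where
$h:=2\,{\rm Re}\sum H_k$, and $\mathcal H[\sigma]$ is unchanged by convolution with
the Dirichlet kernel of order $r$. Approximating $h$ on $Q$ by means of the claim,
and convolving with that kernel, we approximate $\mathcal H$ uniformly by finite
sums of maps (\ref{neuron}).
\end{proof}

\section{The question of compactness}

Let $X$ be a smooth vector field on $\R^d$, where $d=2r-1$ is odd, and let
$B\subset\R^d$ be compact. For $z\in\C^r$ with $z_1\ne0$, define
$$
\vartheta(z):=\frac{\arg z_1}{2\pi}\in\T,\qquad
\xi(z):=R_{-\vartheta(z)}z\in\,]0,\infty[\,\times\C^{r-1}\subset\R^d.
$$
These are smooth coordinates on $\{z_1\ne0\}$. After a translation and a dilation
of $\R^d$, and a cut-off away from $B$, we may assume that $B$ and the support of
$X$ are compact subsets of $]0,\infty[\,\times\C^{r-1}$, and that
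\begin{equation}\label{small}
2\sum_{k=1}^r|z_k|\leq\frac18\quad\text{whenever $\xi(z)\in B$.}
\end{equation}
Let $Z$ be the smooth vector field on $\C^r$ given by $\dot\vartheta=0$,
$\dot\xi=X(\xi)$, and equal to zero where $z_1=0$. It commutes with $R_\theta$.
Define $H$ by
\begin{equation}\label{defH}
-2\pi\ii k\,H_k(z)=Z_k(z)+2\pi^2k^2z_k.
\end{equation}
We fix a small $\delta>0$, to be specified in Section 5, and a regular patch system
as in Proposition \ref{density}, with field $f$, box $Y$ and volume $V$. Constants
in this section may depend on these objects, but not on the large integer $M$
which we now introduce.

Set $\alpha:=M+V$. For $u=(u_0,\dots,u_M)$, with indices taken modulo $M+1$, let
$$
(Au)_j:=\alpha_j(u_{j-1}-u_j),\qquad\alpha_0:=\alpha/V,\qquad
\alpha_j:=\alpha\quad(j\ne0).
$$
We are interested in the system
\begin{equation}\label{cycle}
\dot u=Au-V^{-1}m(\dot y)\,\mathbf e,\qquad\dot y=f(u_0,y),
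\end{equation}
where $\mathbf e:=(1,0,\dots,0)$. Here $u_0$ is the density of susceptibles, and
$u_1,\dots,u_M$ are the numbers of infected in a row of $M$ additional patches. The
total population $Vu_0+u_1+\dots+u_M+m(y)$ is conserved.

The matrix $A$ generates an irreducible Markov chain. So $0$ is a simple
eigenvalue, with eigenvector $\mathbf 1:=(1,\dots,1)$, and the other eigenvalues
have negative real part. The characteristic equation is
$(1+V\lambda/\alpha)(1+\lambda/\alpha)^M=1$. On bounded sets, the logarithm of its
left-hand side is $\lambda-\lambda^2/(2\alpha)+O(M^{-2})$. By Rouch\'e's theorem,
for each fixed $k\in\Z$ and large $M$ there is a root
\begin{equation}\label{roots}
\lambda_k=2\pi\ii k-\frac{2\pi^2k^2}\alpha+O(M^{-2}),\qquad
\lambda_{-k}=\overline{\lambda_k},\qquad\lambda_0=0.
\end{equation}
A left eigenvector $\ell^k$ is given by $\ell^k_0=V/\alpha$ and, for $j\ne0$,
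\begin{equation}\label{left}
\ell^k_j=\frac1\alpha\Big(1+\frac{V\lambda_k}\alpha\Big)
\Big(1+\frac{\lambda_k}\alpha\Big)^{j-1}=\frac{e^{2\pi\ii kj/M}}M+O(M^{-2}).
\end{equation}
The right eigenvector $e^k$ with $\ell^ke^k=1$ is proportional to
$((1+\lambda_k/\alpha)^{-j})_j$, and satisfies $|e^k_j|=1+O(1/M)$. We write
$z_k:=\ell^ku$ and $z:=(z_1,\dots,z_r)$.

We now deform (\ref{cycle}) into a product. For $1\leq k\leq r$, let
$$
W_k(z):=Z_k(z)+\alpha(2\pi\ii k-\lambda_k)z_k.
$$
By (\ref{defH}) and (\ref{roots}), $W_k\to-2\pi\ii kH_k$ as $M\to\infty$. For
$\tau\in[-1,1]$, with positive and negative parts $\tau^\pm$, consider
\begin{equation}\label{homot}
\begin{aligned}
\dot u&=Au-\frac{\tau^+}V\,m(\dot y)\,\mathbf e
+\frac{1-\tau^+}\alpha\,2\,{\rm Re}\sum_{k=1}^rW_k(z)\,e^k,\\
\dot y&=f\big(u_0+\tau^-(1-u_0),\,y\big).
\end{aligned}
\end{equation}
The quantity $\ell^0u+\tau^+m(y)/\alpha$ is conserved, and we set it equal to $1$.
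Then
$$
u=\tilde u+\big(1-\tau^+m(y)/\alpha\big)\mathbf 1,\qquad\tilde u\in\ker\ell^0,
$$
and (\ref{homot}) becomes an equation $\dot p=\mathcal F_\tau(p)$ for
$p=(\tilde u,y)$ in the space $\ker\ell^0\times\R^D$, which does not depend on
$\tau$. The quantities $z$, $\vartheta$ and $\xi$ are functions of $\tilde u$. We
work in the compact set
$$
N:=\{\,p\mid z_1\ne0,\ \xi\in B,\ |\tilde u|_\infty\leq\tfrac14,\ y\in Y\,\}.
$$
For large $M$, all the $u_j$ lie in $[\frac12,\frac32]$ on $N$.

The dimension of $N$ grows with $M$, and the norm of $A$ is of order $M$. The next
estimate provides the compactness needed to pass to the limit. It has the role
played in \cite{prizzi} by admissibility at infinite frequency.

\begin{prop}\label{compact}
There is a constant $C$ such that, for all large $M$ and all $\tau$, every ancient
solution of (\ref{homot}) in $N$ satisfies $|\dot u_j(t)|\leq C$ and
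\begin{equation}\label{shift}
|u_j(t)-u_0(t-j/M)|+|u_0(t)-u_0(t-1)|\leq CM^{-1/2}
\end{equation}
for $t\leq0$ and $0\leq j\leq M$.
\end{prop}
\begin{proof}
Write the equations as $\dot u_j=\alpha_j(u_{j-1}-u_j+b_j)$. On $N$ we have
$|b_0|\leq C/M$ and $|b_j|\leq C/M^2$ for $j\ne0$. Since the solution is bounded in
the past, $u_j=E_{1,\alpha_j}*(u_{j-1}+b_j)$. Iterating this identity $P$ times, we
get
\begin{equation}\label{renewal}
u_j=E^{j,P}*u_{j-P}+\sum_{l=1}^PE^{j,l}*b_{j-l+1},
\end{equation}
where $E^{j,l}:=E_{1,\alpha_j}*\dots*E_{1,\alpha_{j-l+1}}$.

The density $E_{i,\alpha}$ is unimodal, and by Stirling's formula its maximum is at
most $\alpha/\sqrt i$. So its total variation on $\R$ is at most $2\alpha/\sqrt i$.
Convolution with a probability density does not increase the total variation, and
at least $\lfloor l/2\rfloor$ factors of $E^{j,l}$ have rate $\alpha$. Hence the
total variation of $E^{j,l}$ is at most $CM/\sqrt l$; for $l=1$ this is obvious.

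Take $P=M^2$. The indices $l$ at which $b_0$ occurs in (\ref{renewal}) form an
arithmetic progression of step $M+1$. Therefore
$$
|\dot u_j|\leq C+\frac CM\sum_{l=1}^{M^2}\frac1{\sqrt l}
+C\sum_{i=0}^M\frac1{\sqrt{1+iM}},
$$
and the right-hand side is bounded independently of $M$.

To obtain (\ref{shift}), use (\ref{renewal}) with $P=j$ for $j\ne0$, and with
$P=M+1$ for $j=0$. In both cases the sum is $O(1/M)$. The densities $E^{j,j}$ and
$E^{0,M+1}$ have means $j/M+O(1/M)$ and $1$ respectively, and their variances are
$O(1/M)$. The conclusion follows from the Lipschitz bound for $u_0$.
\end{proof}

\section{Averaging and continuation of isolated sets}

We first identify the limit of (\ref{homot}) in the slow time $s=t/\alpha$, in
which the oscillation has frequency $\alpha\to\infty$. Put
$\zeta_k(t):=e^{-2\pi\ii kt}z_k(t)$.

\begin{prop}\label{averaging}
Consider a sequence of ancient solutions of (\ref{homot}) in $N$, along which
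$M\to\infty$ and the parameters converge in $[0,1]$ to some $\tau$. After passing
to a subsequence, there is a continuous curve
$\sigma\colon\,]-\infty,0]\to\mathcal S$, with Fourier coefficients $c_k(s)$, such
that
\begin{enumerate}
\item $\zeta_k(\alpha s)\to c_k(s)$ locally uniformly, for every $k$;
\item $\max_j|u_j(0)-\sigma(0)(-j/M)|\to0$;
\item $\sigma$ satisfies, mode by mode, the equation
\begin{equation}\label{aver}
\sigma_s=\tfrac12\sigma_{\theta\theta}
-\partial_\theta\big(\tau\mathcal R[\sigma]+(1-\tau)\mathcal H[\sigma]\big).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to consider $k\geq0$. Set $W_k:=0$ for $k=0$ and for $k>r$. Since $W$
commutes with $R_\theta$,
\begin{equation}\label{modes}
\alpha\dot\zeta_k=\alpha(\lambda_k-2\pi\ii k)\zeta_k
-\tau e^{-2\pi\ii kt}m(\dot y)+(1-\tau)W_k(\zeta_1,\dots,\zeta_r),
\end{equation}
where for the moment $\tau$ denotes the parameter of the solution. The right-hand
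side is bounded for each $k$. A diagonal argument gives limits $c_k$ as in (1), and
$c_0=1$. By (\ref{left}) and Proposition \ref{compact},
\begin{equation}\label{fourier}
\zeta_k(t)=\int_{t-1}^te^{-2\pi\ii kt'}u_0(t')\,dt'+O(M^{-1/2}).
\end{equation}

Fix $s\leq0$, and let $t_M:=\lceil\alpha s\rceil$. The functions $u_0(t_M+\cdot)$
are uniformly Lipschitz on $]-\infty,0]$. By (\ref{shift}) and (\ref{fourier}),
each of their limit points is $1$-periodic and has Fourier coefficients $c_k(s)$.
So the whole sequence converges, locally uniformly, to a function
$\sigma(s)\in\mathcal S$. The functions $\sigma(s)$ have a common Lipschitz constant
and the $c_k$ are continuous, so $\sigma$ is a continuous curve. For $s=0$ we
obtain (2) from (\ref{shift}).

Every limit point of $y(t_M+\cdot)$ is an ancient solution in $Y$ of the patch
system with input $\sigma(s)$, hence it is the periodic one. The derivatives
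converge as well, by the equation. Therefore
$$
\Psi_M(s):=\int_{t_M-1}^{t_M}e^{-2\pi\ii kt}m(\dot y)\,dt\ \to\
2\pi\ii k\,\widehat{\mathcal R[\sigma(s)]}(k).
$$
The functions $\Psi_M$ are uniformly bounded, and
$$
\frac1\alpha\int_{\alpha s_1}^{\alpha s_2}e^{-2\pi\ii kt}m(\dot y)\,dt
=\int_{s_1}^{s_2}\Psi_M(s)\,ds+O(1/M).
$$
We can thus pass to the limit in the integrated form of (\ref{modes}), by dominated
convergence. In view of (\ref{roots}) and (\ref{target}), the result is (3).
\end{proof}

\begin{defn}
A continuous curve $x$ in $B$ is an {\rm $\eps$-solution} of $X$ if
$$
\Big|x(s_2)-x(s_1)-\int_{s_1}^{s_2}X(x(s))\,ds\Big|<\eps
\quad\text{whenever $0\leq s_2-s_1\leq1$.}
$$
\end{defn}

Such a curve satisfies $|x(s_2)-x(s_1)|\leq C|s_2-s_1|+\eps$ on unit intervals.
Hence any sequence of full (or ancient) $\eps$-solutions, with $\eps\to0$, has a
subsequence which converges locally uniformly to a full (or ancient) solution of
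$X$ in $B$. We shall use this remark several times.

Given $\eps>0$, call a curve $p\colon\,]-\infty,0]\to N$ {\it good} if
$|\tilde u(0)|_\infty<\frac14$, if $y(0)$ is interior to $Y$, and if
$s\mapsto\xi(p(\alpha s))$ is an $\eps$-solution on $[-1,0]$.

\begin{cor}\label{good}
For every $\eps>0$ one can choose $\delta$, then $M$, and then $\eta>0$, so that the
following holds for all $\tau\in[-1,1]$. Along every $C^1$ curve $p$ in $N$ with
$|\dot p-\mathcal F_\tau(p)|\leq\eta$ one has $\frac12\leq\dot\vartheta\leq2$. If the
curve is defined on $]-\infty,0]$, it is good.
\end{cor}
\begin{proof}
Let $\sigma$ be a limit as in Proposition \ref{averaging}, and let $\psi(s)$ be the
function $\mathcal R[\sigma(s)]-\mathcal H[\sigma(s)]$ minus its mean. Then
$|\psi|\leq\delta$. By (\ref{defH}) and (\ref{aver}), the vector
$c=(c_1,\dots,c_r)$ satisfies
$$
c_k'=Z_k(c)-2\pi\ii k\tau\,\hat\psi(k),\qquad\xi(c)\in B.
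$$
Thus $|\frac{d}{ds}\xi(c)-X(\xi(c))|\leq C_0\delta$. Here and below $C_0$ depends
only on $r$ and $B$, and not on the patch system.

Let $\sigma^\sharp$ and $\psi^\sharp$ be the parts of $\sigma$ and $\psi$ which
correspond to $|k|>r$, and let $\Gamma_s$ be the kernel of
$e^{s\partial_\theta^2/2}$ on $\T$. Since $\sigma$ is bounded in the past,
$$
\sigma^\sharp(0)=-\tau\int_0^\infty\partial_\theta\Gamma_s*\psi^\sharp(-s)\,ds.
$$
Now $|\psi^\sharp|\leq(2r+2)\delta$, and $\|\partial_\theta\Gamma_s\|_{L^1}$ is
integrable on $]0,\infty[$. Together with (\ref{small}), this gives
$|\sigma(0)-1|\leq\frac18+C_0\delta$. We choose $\delta$ so that
$C_0\delta<\min\{\eps,\frac18\}$.

We claim that, for large $M$, all ancient solutions of (\ref{homot}) in $N$ are
good. The condition on $y(0)$ always holds, by {\bf(R1)}. For $\tau\geq0$, a
sequence of counterexamples with $M\to\infty$ would contradict the two estimates
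just obtained, by parts (1) and (2) of Proposition \ref{averaging}. For
$\tau\leq0$, write $\tilde u=2\,{\rm Re}\sum_{k=1}^rz_ke^k+w$. The equation for $u$
then reads
\begin{equation}\label{product}
\dot\vartheta=1,\qquad\dot\xi=X(\xi)/\alpha,\qquad\dot w=Aw,
\end{equation}
and $A$ is exponentially stable on the space of the vectors $w$. Hence $w=0$ along
an ancient solution in $N$, and the claim follows from (\ref{small}).

On $N$ we also have $\dot z_1=2\pi\ii z_1+O(1/M)$, so $\dot\vartheta=1+O(1/M)$. Fix
a large $M$. As $\eta\to0$, ancient curves as in the statement accumulate only at
ancient solutions of (\ref{homot}) in $N$. Since goodness is an open condition for
uniform convergence on $[-\alpha,0]$, any sufficiently small $\eta$ will do.
\end{proof}

We can now connect (\ref{sis}) with a product flow.

\begin{prop}\label{family}
For every $\eps>0$ there exist data satisfying {\bf(H)}, a number $\alpha>0$, a
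continuous family of semiflows $\pi_\tau$ on $H_\alpha$, $-1\leq\tau\leq2$, with
$\pi_2=\pi$, a closed bounded set $\mathcal N\subset H_\alpha$, and a Lipschitz map
$(\vartheta,\xi)\colon\mathcal N\to\T\times B$, with the following properties.
\begin{enumerate}
\item If $\tau_\nu\to\tau$, $t_\nu\to\infty$, and $U_\nu$ is a solution of
$\pi_{\tau_\nu}$ in $\mathcal N$ on $[-t_\nu,0]$, then a subsequence converges
locally uniformly to an ancient solution of $\pi_\tau$.
\item Along every solution of $\pi_\tau$ in $\mathcal N$,
$\frac12\leq\dot\vartheta\leq2$.
\item If $U$ is an ancient solution of $\pi_\tau$ in $\mathcal N$, then
$\xi(U(\alpha s))$ is an $\eps$-solution of $X$, and $U(0)\in\partial\mathcal N$
implies $\xi(U(0))\in\partial B$.
\item Near $\mathcal N$, the semiflow $\pi_{-1}$ is the product of $\dot\vartheta=1$,
of $\dot\xi=X(\xi)/\alpha$, and of a semiflow with a hyperbolic sink $O$. Its
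largest invariant set in $\mathcal N$ is $\T\times K\times\{O\}$, where $K$ is the
largest invariant set of $X$ in $B$.
\item Lemma \ref{positive} applies to all ancient solutions of $\pi$ in
$\mathcal N$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\delta$, $M$ and $\eta$ as in Corollary \ref{good}. The variables
$(u_1,\dots,u_M,y)$, computed for $\tau=1$, are affine coordinates for $p$. In these
coordinates $N$ is a compact subset of $]0,\infty[^{M+D}$, and $\mathcal F_1$ is
given by
$$
\dot u_j=\alpha(u_{j-1}-u_j),\quad\dot y=f(u_0,y),\quad
u_0=\frac1V\Big(\alpha-\sum_{j=1}^Mu_j-m(y)\Big).
$$
Place beside our patch system $M$ further patches, with
$$
v_j=\rho^{j-M-1},\qquad\kappa_j=\alpha v_j\quad(j<M),\qquad
\beta_1=\alpha/v_1,\qquad\gamma_M=\alpha,
$$
all other new coefficients being zero. Let $\rho\to\infty$. The added volume tends
to zero and, as in Step 1 of the proof of Proposition \ref{density}, the field which
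appears in (\ref{redest}) for the enlarged system converges to $\mathcal F_1$,
uniformly on $N$. Therefore Proposition \ref{reduction} yields data, and coordinates
$(p,q)$ on $H_\alpha$, such that $|G_1(p,q)-\mathcal F_1(p)|\leq\eta$ on
$$
\mathcal N:=N\times\{\|q\|\leq\varrho\},
$$
and such that (5) and the second inequality in (\ref{redest}) hold.

Multiply the fields $\mathcal F_\tau$ by a cut-off function equal to $1$ near $N$, so
that they become globally Lipschitz. For $\tau\leq1$, define $\pi_\tau$ by
$\dot p=\mathcal F_\tau(p)$, $\dot q+\mathcal Aq=0$. For $1\leq\tau\leq2$, define it by
$$
\dot p=(2-\tau)\mathcal F_1(p)+(\tau-1)G_1(p,q),\qquad
\dot q+\mathcal Aq=(\tau-1)G_2(p,q).
$$
After one unit of time in $\mathcal N$, the component $q$ is bounded in the domain of
$\mathcal A^{1/2}$, uniformly in $\tau$. This and continuous dependence give (1). Along
an ancient solution in $\mathcal N$, the variation-of-constants formula and
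(\ref{redest}) give $\|q\|\leq\varrho/2$. So (2) and (3) follow from Corollary
\ref{good}, applied to $p$ and to its time translates.

For $\tau=-1$ the system consists of (\ref{product}), $\dot y=f(1,y)$ and
$\dot q+\mathcal Aq=0$. By regularity, $f(1,\cdot)$ has a hyperbolic sink $y^*$, which
is its only ancient solution in $Y$. This gives (4), where $O$ is the point $w=0$,
$y=y^*$, $q=0$.
\end{proof}

We use two properties of the index. First, consider a continuous family of global
semiflows and of compact invariant sets, defined on an interval of parameters.
Assume that, locally in the parameter, the sets have a common isolating
neighborhood with the compactness property (1) above. Then the index is constant
\cite[Theorem I-12.2]{ryba}. Second, the index of a product is the smash product of
the indices \cite[Theorem I-10.6]{ryba}. The index of the whole circle is the
homotopy type of $\T_+$, the circle with a disjoint base point. We arrive at the
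realization theorem.

\begin{thm}\label{realization}
Let $n\geq2$. Let $X$ be a smooth vector field on $\R^d$, let $K$ be an isolated
invariant set of $X$ with compact isolating neighborhood $B$, and let $\eps>0$. There
exist data satisfying {\bf(H)}, a number $\alpha>0$, and a compact isolated invariant
set $\mathcal K\subset H_\alpha$ of (\ref{sis}), such that
$$
h(\pi,\mathcal K)=\T_+\land h(X,K).
$$
The set $\mathcal K$ consists of positive classical solutions and contains no
equilibrium. There is a continuous map $\xi\colon\mathcal K\to B$ such that
$\xi(U(\alpha s))$ is an $\eps$-solution of $X$ for every full solution $U$ in
$\mathcal K$. If $h(X,K)$ is nontrivial, then $\mathcal K\ne\emptyset$ and
$\mathcal R_0>1$.
\end{thm}
\begin{proof}
If $d$ is even, we append the equation $\dot x_{d+1}=-x_{d+1}$, which does not change
the index. Decreasing $\eps$, we may assume that no full $\eps$-solution in $B$ meets
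$\partial B$. By Proposition \ref{family}(3), the set $\mathcal N$ is then an isolating
neighborhood for every $\pi_\tau$. Let $\mathcal K$ be the set which it isolates for
$\tau=2$. It is compact by (1), and its index is computed at $\tau=-1$ by means of (4).
It contains no equilibrium by (2), and it consists of positive solutions by (5).
Finally, $h(X,K)$ is a retract of $\T_+\land h(X,K)$. If the former is nontrivial, so is
the latter. In that case $\mathcal K\ne\emptyset$, and Lemma \ref{positive} gives
$\mathcal R_0>1$.
\end{proof}

\section{Periodic and chaotic motions}

We now apply Proposition \ref{family} to a particular vector field. Let $l\in\N$. We
take a smooth field $X$ on $\R^3$ and a disjoint union
$B=B_1\cup\dots\cup B_l\cup B_*$ of compact sets, as follows. Each $B_i$ is a ball, with
centre $x_i$, on which $X(x)=x_i-x$. The set $B_*$ is a small isolating neighborhood of
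the suspension $K_*$ of Smale's horseshoe \cite{smale}, with constant return time $1$.

Thus there is a smooth $\T$-valued function $\varphi$ near $B_*$ with $d\varphi(X)=1$,
and $B_*\cap\{|\varphi|\leq\frac14\}$ is the union of two disjoint compact sets $B^0$ and
$B^1$. Recording the successive visits to these sets identifies $K_*\cap\{\varphi=0\}$
with $\{0,1\}^\Z$. Periodic sequences correspond to hyperbolic periodic orbits.

We choose $\eps$ so small that three conditions hold. No ancient $\eps$-solution in
$B_i$ ends on $\partial B_i$. No full $\eps$-solution in $B_*$ meets $\partial B_*$. Along
every full $\eps$-solution in $B_*$, a continuous lift $\tilde\varphi$ of $\varphi$
satisfies
\begin{equation}\label{clock}
|\tilde\varphi(s_2)-\tilde\varphi(s_1)-(s_2-s_1)|\leq\tfrac1{10}
\quad\text{for $0\leq s_2-s_1\leq1$.}
\end{equation}
The set $\mathcal N$ of Proposition \ref{family} splits into the pieces
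$\mathcal N_i=\xi^{-1}(B_i)$ and $\mathcal N_*=\xi^{-1}(B_*)$, each of which is an
isolating neighborhood for all $\pi_\tau$. Denote by $\mathcal K_i$ and $\mathcal K_*$ the
corresponding invariant sets of $\pi$. By an {\it attractor} we mean a nonempty compact
invariant set which attracts one of its neighborhoods in $H_\alpha$.

\begin{prop}\label{attr}
Each $\mathcal K_i$ is an attractor and contains a nonconstant periodic solution.
\end{prop}
\begin{proof}
The section $\{\vartheta=0\}$ is an open subset of the closed hyperplane
$\{{\rm Im}\,z_1=0\}$ of $H_\alpha$. Let $\mathcal O$ be the set of pairs $(\tau,U)$, with
$U$ in the section, such that the $\pi_\tau$-orbit of $U$ remains in the interior of
$\mathcal N_i$ up to and including its first return. By Proposition \ref{family}(2),
$\mathcal O$ is open, and the return time is continuous, with values in $[\frac12,2]$. So
the return map is continuous and compact on $\mathcal O$.

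Its fixed points form a compact subset of $\mathcal O$. Indeed, a limit of the
corresponding periodic orbits is a periodic orbit in $\mathcal N_i$, which lies in the
interior by isolation. By the general homotopy invariance of the Leray--Schauder fixed
point index \cite{grandug}, the total index of the fixed points does not depend on $\tau$.
For $\tau=-1$ there is a single fixed point, a hyperbolic sink, whose index is $1$. Hence
there is a fixed point for $\tau=2$. It yields a periodic solution in $\mathcal K_i$, which
is not constant because $\dot\vartheta>0$.

Suppose now that there are points converging to $\mathcal K_i$ whose orbits leave
$\mathcal N_i$. Their first exit times tend to infinity, by continuous dependence.
Proposition \ref{family}(1) then gives an ancient solution in $\mathcal N_i$ which ends on
$\partial\mathcal N_i$. This contradicts Proposition \ref{family}(3) and the choice of
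$\eps$. So all orbits starting in some neighborhood of $\mathcal K_i$ stay in
$\mathcal N_i$. By (1), this neighborhood is attracted by its $\omega$-limit set, which is
invariant and hence contained in $\mathcal K_i$.
\end{proof}

\begin{prop}\label{chaos}
The restriction of $\pi$ to $\mathcal K_*$ has positive topological entropy.
\end{prop}
\begin{proof}
Let $U$ be a full solution of $\pi_\tau$ in $\mathcal N_*$. By (\ref{clock}), along
$\xi(U(\alpha s))$ the function $\tilde\varphi$ gains at least $\frac9{10}$ in each unit
interval, and it never loses more than $\frac1{10}$. Hence, for $j\in\Z$, between any two
instants at which $|\tilde\varphi-j|\leq\frac1{10}$ we have
$|\tilde\varphi-j|\leq\frac15$. At all these instants $\xi$ therefore lies in one and the
same set $B^{a_j}$. We call $(a_j)\in\{0,1\}^\Z$ the itinerary of $U$; it is defined up to
a shift. There is $\delta_0>0$ such that two full solutions in $\mathcal N_*$, possibly for
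different values of $\tau$, display the same symbols as long as they remain
$\delta_0$-close.

Let $\mathbf a$ be a word of length $k$. Denote by $\mathcal K_{\mathbf a}(\tau)$ the union
of the full orbits of $\pi_\tau$ in $\mathcal N_*$ whose itinerary is the periodic
repetition of $\mathbf a$. By Proposition \ref{family}(1), the set of pairs $(\tau,U)$ with
$U\in\mathcal K_{\mathbf a}(\tau)$ is compact.

Fix $\tau_0$, and let $\mathcal U\subset\mathcal N_*$ be a small closed neighborhood of
$\mathcal K_{\mathbf a}(\tau_0)$. For $\tau$ near $\tau_0$, compactness shows that
$\mathcal K_{\mathbf a}(\tau)$ is interior to $\mathcal U$. Conversely, consider a full
solution of $\pi_\tau$ in $\mathcal U$. By continuous dependence, every block of $k+1$
symbols of its itinerary occurs in the periodic repetition of $\mathbf a$. So the itinerary
is $k$-periodic, and coincides with that repetition. Thus $\mathcal U$ isolates
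$\mathcal K_{\mathbf a}(\tau)$ for all $\tau$ near $\tau_0$, and the index of this set is
independent of $\tau$.

For $\tau=-1$ the set is the product of $\T$, of a hyperbolic periodic orbit, and of a
sink. Its index is nontrivial. Consequently $\mathcal K_{\mathbf a}(2)\ne\emptyset$ for
every word $\mathbf a$.

For each of the $2^k$ words of length $k$, we can now choose a point of $\mathcal K_*$ with
$\varphi=0$ whose orbit begins with that word. The first $k$ symbols are read within time
$2\alpha k$. So these points are $(2\alpha k,\delta_0)$-separated, and the entropy is at
least $(\log2)/(2\alpha)$.
\end{proof}

Combining Propositions \ref{attr} and \ref{chaos} with parts (2) and (5) of Proposition
\ref{family}, and recalling that the total population can be rescaled, we obtain our main
result.

\begin{thm}\label{final}
Let $n\geq2$ and $l\in\N$. There exist a smooth bounded domain $\Omega\subset\R^n$, smooth
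positive functions $\beta$, $\gamma$ on $\overline\Omega$, and constants $d_S,d_I>0$, such
that $\mathcal R_0>1$ and, for every positive value of the total population, system
(\ref{sis}) has
\begin{enumerate}
\item $l$ pairwise disjoint attractors, made of positive classical solutions, each of which
contains a nonconstant periodic solution and no equilibrium;
\item a compact invariant set of positive classical solutions with positive topological
entropy.
\end{enumerate}
In particular, there is a nonempty open set of positive initial data whose solutions do not
converge to the endemic equilibrium.
\end{thm}

The domain in our construction is not convex, and $d_S$ is much larger than $d_I$. The
method does not decide whether the endemic equilibrium is globally attracting on an
interval, on convex domains, or when $d_S<d_I$.

\end{document}
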